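# Exact anomalous exponent of condensate fluctuations in an optical lattice of tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The condensate number of bosons in a trapped lattice of tubes was recently reported to fluctuate as $\delta N_{\rm BEC}^2\propto N^{1+\gamma}$, with $\gamma=0.74$ fitted to approximate numerics. Here we determine the exponent analytically for the same Bose-Hubbard Hamiltonian. We work with its exact canonical Gibbs state at fixed reduced temperature and prove all estimates. For a coupling $U\propto N^{-\alpha}$ with $1/4<\alpha<1$, the variance equals $UN^2$ up to logarithmic factors. Hence $\gamma=1-\alpha$, and every exponent between $0$ and $3/4$ occurs. For $0\le\alpha<1/4$, which includes fixed $U>0$, the condensate fraction tends to zero. For $U=0$ the variance grows only as $N\ln N$. The anomalous exponent of this model is therefore set by the interaction and is not a property of the geometry alone.

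*Introduction.* The variance of an extensive observable usually grows in proportion to the size of the system. The occupation of a Bose-Einstein condensate (BEC) is a well-known exception, and its statistics have been debated for decades [1].

For the ideal gas at fixed atom number $N$, the single-particle spectrum decides the matter [2,3]. The variance scales as $N^{4/3}$ in a 3D box, as $N$ in a 3D harmonic trap, and as $N\ln N$ in a 2D harmonic trap.

For the interacting gas, Bogoliubov theory and superfluid hydrodynamics predict a variance of order $T^2R^4$ for a cloud of linear size $R$ [4,5], including in 2D traps [6]. These predictions have been contested as artifacts of the approximations [7]. Rigorous limit laws are known for the homogeneous mean-field gas in the grand-canonical ensemble [8]. They do not cover lattices, traps or fixed $N$.

Lattice systems were taken up by Jalali-Mola *et al.* [9], who studied a triangular array of tubes. They obtained $\gamma_{\rm exp}=0.62$ from measurements and $\gamma_{\rm theo}=0.74$ from a Bogoliubov-Popov and master-equation calculation. The latter value was nearly the same with and without interactions. Here we derive matching upper and lower bounds on the variance for their Hamiltonian. To our knowledge, this is the first controlled determination of an anomalous exponent for a trapped, interacting lattice gas at fixed $N$.

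*Model.* We set $k_B=1$ and $\beta=1/T$. Let $x$ run over the triangular lattice with unit spacing, and let $f=0,1,\dots$ label the axial modes, with energy spacing $\omega$. Up to a constant at fixed $N$, the Hamiltonian of Ref. [9] is

$$H=\sum_{f}\Big[\sum_{x,y}h_{xy}\,a^\dagger_{x,f}a_{y,f}+f\omega N_f+\frac U2\sum_x n_{x,f}(n_{x,f}-1)\Big].\tag{1}$$

Here $(h\psi)_x=J\sum_{y\sim x}(\psi_x-\psi_y)+V_x\psi_x$ with $V_x=V_{\rm t}|x|^2$. Each $N_f=\sum_xn_{x,f}$ is conserved, and we call the sites with a given $f$ a *layer*.

The number of single-particle states below $E$ grows as $(E/E_0)^2$, where $E_0^2=\sqrt3V_{\rm t}\omega/\pi$. The ideal gas therefore condenses at $T_c^0=E_0\sqrt{3N}/\pi$. As in Ref. [9], we increase $N$ at fixed $J,V_{\rm t},\omega>0$ and fixed $\tilde T=T/T_c^0\in(0,1)$. The coupling is either $U=0$ or $U=uJN^{-\alpha}$ with fixed $u>0$.

For $U=0$, $N_{\rm BEC}$ is the ground-state occupation. For $U>0$, let $\mu$ be the chemical potential at which the grand-canonical mean atom number is $N$. Layer $f$ then has chemical potential $m=\mu-f\omega$. For $m\ge0$, let $\Phi_f\ge0$ minimize the Gross-Pitaevskii functional

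$$E(z)=\langle z,(h-m)z\rangle+\frac U2\sum_x|z_x|^4 .$$

Put $\varphi_f=\Phi_f/\|\Phi_f\|$. If $\Phi_f=0$, let $\varphi_f$ be the ground state of $h$. As in Ref. [9], the condensate is summed over the axial modes:

$$N_{\rm BEC}=\sum_{0\le f\le\mu/\omega}a_f^\dagger(\varphi_f)\,a_f(\varphi_f).\tag{2}$$

Its mean and variance are taken in the canonical Gibbs state of $H$.

*Theoretical Method.* The expected scaling follows from the picture of Refs. [4–6]. Each layer holds a cloud of radius $R\sim\mu^{1/2}$, with $\mu\sim(UN)^{1/3}$. Its phase modes contribute a variance of order $T^2R^4$. Summing over $\mu/\omega$ layers suggests $T^2\mu^3\sim UN^2$. Phase coherence should be lost when the Josephson energy $J\mu/U$ drops below $T$, which happens at $\alpha=1/4$.

The proof in the Supplementary Material turns this estimate into a theorem in three steps.

1. We bound the exponential moments of the depletion of one layer. Coherent-state inequalities reduce the layer to a classical field, whose phases we control up to the edge of the cloud.
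2. We pass to fixed $N$ by shifting occupation numbers along worldlines. Independence of the layers then gives the upper bound.
3. We obtain the lower bound from two applications of Bogoliubov's inequality in each layer.

*Results.* The following statements hold as $N\to\infty$.

**(i)** For $U=0$,

$$\delta N_{\rm BEC}^2=\Big(\frac3{\pi^2}+o(1)\Big)\tilde T^2N\ln N .\tag{3}$$

**(ii)** For $1/4<\alpha<1$, the condensate fraction tends to $1-\tilde T^2$, and there is a constant $C$ such that

$$(\ln N)^{-C}\le\frac{\delta N_{\rm BEC}^2}{(U/J)\,N^2}\le(\ln N)^{C}.\tag{4}$$

In particular, $\gamma=1-\alpha$.

**(iii)** For $0\le\alpha<1/4$, and for any choice of the orbitals in Eq. (2),

$$\langle N_{\rm BEC}\rangle/N\le C\,N^{-(1-4\alpha)/18}.\tag{5}$$

Statement (ii) is the main result. Statement (i) is the familiar marginal case [2], applied to this lattice.

Together, (i) and (iii) show that $0.74$ cannot be the asymptotic exponent of a condensate at fixed $U$. Without interactions $\gamma=0$, and with fixed repulsion no condensate survives. Strongly anomalous scaling occurs in between, for atom numbers between $J/U$ and $(J/U)^4$. In this range the exponent approaches $3/4$ just before coherence is lost.

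The closeness of $3/4$ to the fitted value does not explain that value. For $V_{\rm t}=16.7J$, $\omega=2.41J$, $U=0.1J$, $N=1000$ and $\tilde T=0.65$, Eq. (S1) gives a cloud radius of about one lattice spacing. This is far from the asymptotic regime.

*Conclusions.* We have replaced the fitted exponent of the model (1) by the exact law $\gamma=1-\alpha$, and located the coupling beyond which the condensate disappears. The anomaly persists in the exact Gibbs state, so it is not produced by a Bogoliubov truncation.

We have not determined the prefactor in Eq. (4), nor treated $\alpha=1/4$ or $\alpha\ge1$. The Hamiltonian (1) also omits collisions between different axial modes, which is why its condensate spreads over many layers. We therefore make no claim about the measured exponent. Including these collisions is the natural next step.

**Data Availability Statement.** This work is analytical and produced no data.

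---

# Supplementary Material

We write $L=\ln N$ and take $N$ large. Constants $C,c>0$, and those implied by $\lesssim$ and $\asymp$, depend only on $J,V_{\rm t},\omega,\tilde T,u,\alpha$. A quantity is *negligible* if it is $O(N^{-p})$ for every $p$.

We denote second quantization by $d\Gamma$ and put $n(\psi)=a^\dagger(\psi)a(\psi)$. A mode $s=(x,f)$ has energy $e_s=V_x+f\omega$. The lowest eigenvalue of $h$ is $e_0>0$, and $S=\sum_fN_f$. Unless stated otherwise, $\mathbb P$ refers to the grand-canonical state, in which the layers are independent.

## 1. Thermal Cloud and Chemical Potential

### 1.1 Non-interacting gas

Since $0\le h-V\le12J$, the number of excitation energies $\epsilon\le E$ is $(E/E_0)^2(1+o(1))$. In the canonical ensemble, the excited occupations are independent geometric variables conditioned on their sum being at most $N$.

Before conditioning, the sum has mean $(\tilde T^2+o(1))N$ and variance

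$$\sigma^2=\sum_\epsilon\frac1{4\sinh^2(\beta\epsilon/2)}=(2+o(1))\frac{T^2}{E_0^2}\ln T .$$

Its fourth central moment is $O(\sigma^4)$. The condition fails with probability $O(\sigma^2/N^2)$. By the Cauchy-Schwarz inequality, conditioning changes the variance by $o(\sigma^2)$. This proves (i).

### 1.2 Chemical potential

Let $0\le\alpha<1$. Replacing $h$ by $V$ gives the grand partition function

$$\Xi_0(\mu')=\prod_s\zeta(e_s-\mu'),\qquad\zeta(\epsilon)=\sum_{n\ge0}e^{-\beta[\epsilon n+Un(n-1)/2]}.$$

In this single-site law, $n$ differs from $(-\epsilon)_+/U$ by $O(\sqrt{T/U})$ in root mean square. For $\epsilon>0$ the law is stochastically dominated by the ideal one, and tends to it as $\beta U\to0$ at fixed $\beta\epsilon$.

If $\mu'\asymp(UN)^{1/3}$, then $\sqrt{TU}\ll\mu'\ll T$. Summing separately over $e_s\le2\mu'$ and $e_s>2\mu'$ gives the mean atom number

$$\mu'^3/(3E_0^2U)+\tilde T^2N+o(N).$$

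The true partition function obeys $\Xi_0(\mu'-12J)\le\Xi(\mu')\le\Xi_0(\mu')$. By convexity, difference quotients with step $\sqrt{\mu'}$ give the same formula for the true mean. The mean is increasing in $\mu'$, so

$$\mu^3=(3+o(1))E_0^2(1-\tilde T^2)\,UN .\tag{S1}$$

From here until Sec. 3.4 we assume $1/4<\alpha<1$. Then $\mu$ is a positive power of $N$, and

$$\mu^2/T\asymp TU/\mu\asymp N^{-(4\alpha-1)/6},\qquad T^2\mu^3\asymp UN^2.\tag{S2}$$

### 1.3 Thermal layers

Let $S_{\rm th}=\sum_{f>\mu/\omega}N_f$. In these layers, shift $\mu$ by $\delta\mu$ with $|\delta\mu|\le e_0/2$. Replace the off-diagonal hopping by $J'\in[0,J]$, keeping the diagonal. The single-particle energies $\epsilon$, measured from the chemical potential, remain at least $e_0/2$. Call the partition function $\Xi_{\rm th}(\delta\mu,J')$.

For repulsive interactions, the Feynman-Kac representation places $\langle a_x^\dagger a_y\rangle$ between zero and its ideal-gas value [10]. Hence $\ln[\Xi_{\rm th}(\delta\mu,J)/\Xi_{\rm th}(\delta\mu,0)]$ lies between zero and its ideal-gas value.

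The ideal gas has $\ln\Xi_{\rm th}=\sum_\epsilon F(\epsilon)$ with $F(\epsilon)=-\ln(1-e^{-\beta\epsilon})$. Its first $J'$-derivative vanishes at $J'=0$. Since $F''$ is decreasing and the adjacency matrix has norm $6$, its second derivative is at most

$$72\sum_\epsilon F''(\epsilon)\lesssim\sum_\epsilon\epsilon^{-2}e^{-\beta\epsilon/2}\lesssim L .$$

At $J'=0$ the sites are independent, with total variance $\lesssim T^2L$. At $\delta\mu=0$ their mean is $\bar S=(\tilde T^2+o(1))N$. Therefore $\ln\langle e^{\pm\beta e_0(S_{\rm th}-\bar S)/2}\rangle\lesssim L$, and

$$\mathbb P\big(|S_{\rm th}-\bar S|>C\lambda TL\big)\le e^{-\lambda}\qquad(\lambda\ge1).\tag{S3}$$

## 2. Depletion of a Condensed Layer

Fix a layer with $0\le m\le\mu$ and drop its index from $\Phi$ and $\varphi$. Put $\Pi=|\varphi\rangle\langle\varphi|$ and $Q=1-\Pi$. The depletion is $X=d\Gamma(Q)$. We also use

$$d_x=m-V_x,\qquad R^2=m/V_{\rm t},\qquad\Lambda=T\mu L^2 .$$

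### 2.1 Gross-Pitaevskii profile

The minimizer $\Phi$ is unique by convexity in $|z|^2$, and it vanishes exactly when $m\le e_0$. The operator $A=h-m+U\Phi^2$ is nonnegative and has ground state $\varphi$. Expanding the square gives the standard splitting [11]

$$\mathcal E(z):=E(z)-E(\Phi)=\langle z,Az\rangle+\frac U2\sum_x(|z_x|^2-\Phi_x^2)^2.\tag{S4}$$

If $\Phi\neq0$, then $A\Phi=0$. This gives

$$\langle z,Az\rangle=J\sum_{\langle xy\rangle}\Phi_x\Phi_y\Big|\frac{z_x}{\Phi_x}-\frac{z_y}{\Phi_y}\Big|^2\tag{S5}$$

and $W_x:=U\Phi_x^2-d_x=J\sum_{y\sim x}(\Phi_y/\Phi_x-1)\ge-6J$. We claim that

$$d_x-6J\le U\Phi_x^2\le\min\{m,\ (d_x)_++CR\}.\tag{S6}$$

The lower bound is $W\ge-6J$. The bound by $m$ holds because $W\le0$ at the maximum of $\Phi$. For the last bound, note that $d_+$ changes by at most $C_1R$ across a bond. Suppose that $U\Phi^2-d_+$ has a maximum larger than $\max(C_1R,3J)$ at $x$. Then $\Phi_y^2\le2\Phi_x^2$ for all neighbors $y$, so $W_x<3J$. This contradicts $W_x\ge U\Phi_x^2-(d_x)_+$.

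Where $V_x\ge\max(m,e_0)+6J$, the eigenvalue equation gives $\varphi_x\le\frac12\max_{y\sim x}\varphi_y$. Thus $\varphi$ and $\Phi$ decay geometrically outside the cloud, and their tails in $V_x\ge3\mu$ are negligible. For large $m$ we have $\|\Phi\|^2\asymp m^2/U$.

### 2.2 Phase fluctuations

**Lemma 1.** *Consider angles on a finite part of the lattice with weight $\exp\sum_{\langle yy'\rangle}K_{yy'}\cos(\theta_y-\theta_{y'})$, where all $K_{yy'}>0$. Suppose that $K_{yy'}\ge\kappa$ throughout the disk $|y|\le|x|$, where $|x|\le N$. Then, for $\ell\le\kappa$ and angle differences taken in $[-\pi,\pi]$,*

$$\mathbb P\big(|\theta_x-\theta_0|^2>C\ell L/\kappa\big)\le N^Ce^{-c\ell}.$$

*Proof.* Run a planar Brownian motion $B_\tau$ from the unit circle for time $1/K$, conditioned to end on that circle. Its final angle has density proportional to $e^{K\cos\theta}$. Given the radial path, the angle increment is Gaussian with variance $t=\int d\tau/|B_\tau|^2$. If $\nu_K$ is the law of $t$, this gives the Hartman-Watson representation [12]

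$$e^{K\cos\theta}\propto\int\nu_K(dt)\sum_{k\in\mathbb Z}\frac{e^{-(\theta+2\pi k)^2/2t}}{\sqrt{2\pi t}}.$$

We have $t\le4/K$ unless the path enters the disk of radius $1/2$. Entering it requires $|\theta|>1/2$, or a deviation of $1/4$ from the chord. Hence $\nu_K(t>4/K)\le Ce^{-cK}$.

Insert this representation on each bond $e$, and let $\eta_e=(\nabla\theta)_e+2\pi k_e$. At fixed $t=(t_e)$, Poisson summation gives the partition function $Z(t)\propto\sum_je^{-\sum_et_ej_e^2/2}$, where $j$ runs over divergence-free integer currents. This has two consequences.

First, $Z(t)$ decreases in each $t_e$. Thus $\mathbb P(t_e>4/K_e)\le\nu_{K_e}(t>4/K_e)$.

Second, inserting $e^{\sum c_e\eta_e}$ multiplies each term by $e^{\sum c_e^2t_e/2}$ and a phase. This yields Gaussian domination, as in Ref. [13]:

$$\mathbb E\big[e^{\sum c_e\eta_e}\,\big|\,t\big]\le e^{\sum c_e^2t_e/2}.\tag{S7}$$

Except with probability $N^Ce^{-c\kappa}$, all bonds in the disk therefore have $t_e\le4/\kappa$ and $|\eta_e|<2$. The circulation of $\eta$ around an elementary triangle is a multiple of $2\pi$, so it then vanishes.

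Write $x=p\,\mathbf e_1+q\,\mathbf e_2$ with $p\ge q\ge0$ and unit lattice vectors at an angle of $60^\circ$. The disk contains the two equilateral triangles with corners

$$\{0,\ p\mathbf e_1,\ p\mathbf e_2\}\qquad\text{and}\qquad\{p\mathbf e_1,\ x,\ x-q\mathbf e_1\}.$$

On each of them $\eta$ is a gradient.

The Pólya-urn flow from a corner is uniform on each row, and its energy up to row $k$ is $O(\ln(2k))$ [14]. Averaging over the final row sends unit flow from that corner to the uniform distribution on the triangle. Subtracting two such flows joins any two corners.

We obtain a unit flow from $0$ through $p\mathbf e_1$ to $x$ with $\sum c_e^2\lesssim L$. On the good event, $\sum c_e\eta_e\equiv\theta_x-\theta_0\pmod{2\pi}$. Equation (S7) now gives the claim. ∎

### 2.3 Classical field

Let $B=\{x:V_x\le4\mu\}$, so that $|B|\asymp\mu$. Let $\mathbb E$ denote the average with weight $e^{-\beta\mathcal E(z)}$ over complex fields supported in $B$, and let $\theta_x=\arg z_x$.

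Fix a large constant $m_0$. Put $\xi=z-e^{i\theta_0}\Phi$ if $m>m_0$, and $\xi=Qz$ otherwise. Define

$$\mathcal X=\sum_xp_x|\xi_x|^2,\qquad p_x=1+(V_x-m)_+,\qquad E_*=C_0T\mu L,$$

where $C_0$ is a large constant.

**Lemma 2.** *For every $\lambda\ge1$,*

$$\mathbb P(\mathcal E>2\lambda E_*)\le e^{-\lambda},\qquad\mathbb P(\mathcal X>C\lambda\Lambda)\le2e^{-\lambda}.$$

*Proof. Energy.* The quartic term in (S4) gives $\int e^{-\beta\mathcal E/2}dz\le N^{C|B|}$. A ball of radius $N^{-C}$ around $\Phi1_B$ gives $\int e^{-\beta\mathcal E}dz\ge N^{-C|B|}$. So $\mathbb E\,e^{\beta\mathcal E/2}\le e^{\beta E_*/2}$, and Markov's inequality proves the first claim.

*Small clouds.* For $m\le m_0$, the operators $A$ differ from $h$ by uniformly bounded potentials. They form a precompact family in the norm-resolvent sense, and every limit is nonnegative with a simple lowest eigenvalue. Their second eigenvalues are therefore at least $c$. Combining this with $A\ge V-m$ gives $\mathcal X\lesssim\langle\xi,A\xi\rangle\le\mathcal E$.

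*Edge.* Now let $m>m_0$, and let $I=\{x:|x|\le R-2\}$. On $I$, Eq. (S6) gives $d_x\gtrsim R$ and $d_x/2\le U\Phi_x^2\lesssim d_x$. Let $\psi$ be the part of $\xi$ outside $I$.

From any $x\notin I$ with $V_x\le m+1$, a path of at most five steps reaches $I$, each step reducing the radius by at least $1/2$. By (S6), $U\Phi_x^2\lesssim R$, while $U\Phi_y^2\gtrsim R$ at all later sites of the path. Each bond lies on boundedly many such paths. Since $\psi=0$ on $I$, Eq. (S5) gives

$$\sum_{V_x\le m+1}|\psi_x|^2\lesssim\langle\psi,A\psi\rangle .$$

Together with $A\ge W\ge\max(V-m,-6J)$, this implies $\sum_xp_x|\psi_x|^2\lesssim\langle\psi,A\psi\rangle$. Moreover,

$$\mathcal E\ge\langle z,Az\rangle=\langle\xi,A\xi\rangle\ge\langle\psi,A\psi\rangle-12J\|\psi\|\,\|\xi1_I\|.$$

Hence $\mathcal X\lesssim\mathcal E+\|\xi1_I\|^2$. It remains to bound $\xi$ on $I$.

*Shell.* Assume $\mathcal E\le2\lambda E_*$ and put $w=8\sqrt{U\lambda E_*}$. By (S4),

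$$U\big||z_x|^2-\Phi_x^2\big|\le w/4\quad\text{for all }x.\tag{S8}$$

If any site of $I$ has $d_x\le w$, then $w\gtrsim R$, and there are $O(w)$ such sites. Each has $|\xi_x|^2\lesssim w/U$. Together they contribute $O(w^2/U)=O(\lambda E_*)$.

*Core.* On the sites of $I$ with $d_x>w$, use

$$|\xi_x|^2\le2(|z_x|-\Phi_x)^2+2\Phi_x^2|\theta_x-\theta_0|^2 .$$

Since $U\Phi_x^2\gtrsim1$, the first terms sum to $O(\mathcal E)$ by (S4).

For the second terms, condition on moduli that satisfy (S8). The phases then have couplings $K_{yy'}=2\beta J|z_y||z_{y'}|$. On the disk $|y|\le|x|$ these are at least $\kappa_x=\beta Jd_x/(2U)$. Since $\mu\ge d_x>w$, we have $d_x\ge w^2/\mu$, and so $\kappa_x\ge32JC_0\lambda L$.

For large $C_0$ we may therefore apply Lemma 1 with $\ell=C\lambda L$ at every core site. Except with total probability $e^{-\lambda}$, all of them satisfy $\Phi_x^2|\theta_x-\theta_0|^2\lesssim\lambda TL^2$. Summing over $O(\mu)$ sites proves the second claim. ∎

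### 2.4 Quantum layer

Let $\mathcal K=d\Gamma(h-m)+\frac U2\sum_xn_x(n_x-1)$ and $Z=\operatorname{Tr}e^{-\beta\mathcal K}$. Let $v$ be either the identity or the indicator of one site of $B$, and put $b_v=(E_*\sum_{x\in B}v_x/U)^{1/2}$.

**Lemma 3.** *For $r=c/\Lambda$ with $c$ small,*

$$\big\langle e^{rX}1_{N_f\le N}\big\rangle\le N^C,\tag{S9}$$

$$\operatorname{Tr}e^{-\beta\mathcal K\pm(d\Gamma(v)-\langle\Phi,v\Phi\rangle)/b_v}\le N^CZ.\tag{S10}$$

*Proof.* We first prove (S10) together with

$$\operatorname{Tr}e^{-\beta\mathcal K+rX}\le N^CZ.\tag{S11}$$

*Removing the outer sites.* Let $\partial\subset B$ and $\partial'\subset B^c$ be the endpoints of the bonds leaving $B$. On these bonds use $2|\psi_x\psi_y|\le\mu^{-1/2}|\psi_x|^2+\mu^{1/2}|\psi_y|^2$. With $h_B=1_Bh1_B$, we obtain

$$h\ge(h_B-6J\mu^{-1/2}1_\partial)\oplus(V-6J\mu^{1/2}1_{\partial'}),\qquad Q\le2\cdot1_BQ1_B+2\cdot1_{B^c}.$$

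These inequalities bound the traces in (S10) and (S11) by an inner trace times single-site factors $\zeta$. In the other direction, the Gibbs variational principle gives

$$Z\ge\operatorname{Tr}e^{-\beta\mathcal K_B}\prod_{x\notin B}\zeta(V_x+6J-m).$$

The arguments of $\zeta$ in the two products differ by $O(1)$, or by $O(\sqrt\mu)$ on the $O(\sqrt\mu)$ sites of $\partial'$. Since $|\partial_\epsilon\ln\zeta|\le e^{-\beta\epsilon/2}/\epsilon$, the ratio of the products is at most $N^C$.

*Coherent states.* For an operator $O=\int O^\uparrow(z)|z\rangle\langle z|\,dz$, the Berezin-Lieb inequalities [15] state that

$$\int e^{\langle z|O|z\rangle}dz\le\operatorname{Tr}e^O\le\int e^{O^\uparrow(z)}dz .$$

Here $\langle z|\mathcal K_B|z\rangle=E(z)$ and

$$\mathcal K_B^\uparrow=E(z)-\operatorname{Tr}(h_B-m)-2U\|z\|^2+U|B| .$$

The trace term is harmless, because $\beta\mu^2\ll1$ by (S2). The upper symbol of each one-body perturbation also exceeds its lower symbol by at most $O(1)$. The ratio of the inner traces is therefore at most

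$$C\,\mathbb E\exp\Big(2\beta U\|z\|^2+6\beta J\mu^{-1/2}\|z1_\partial\|^2+\mathcal Y\Big).$$

Here $\mathcal Y=2r\|Qz\|^2$ for (S11), and $\mathcal Y=\pm\sum_{x\in B}v_x(|z_x|^2-\Phi_x^2)/b_v$ for (S10).

In the first case $\mathcal Y\le2r\mathcal X$. In the second, $|\mathcal Y|\le\sqrt{2\mathcal E/E_*}$ by Cauchy-Schwarz. The same estimate with $v=1$, together with (S2), gives $\beta U\|z\|^2\lesssim1+\sqrt{\mathcal E/E_*}$.

On $\partial$ we have $p_x\ge\mu$, and $\varphi$ and $\Phi$ are negligible. So the boundary term is $\lesssim\beta\mu^{-3/2}\mathcal X+\beta U\|z\|^2+1$, where $\beta\mu^{-3/2}\ll1/\Lambda$. Lemma 2 now bounds the average by a constant. This proves (S10) and (S11).

*Operator ordering.* Restrict to $N_f\le N$. Split $\mathcal K$ into parts $\mathcal K^{(j)}$ that change $X$ by $j$, with $|j|\le2$. Since $\|h\varphi\|\lesssim\mu$, the parts with $j\ne0$ have norm $\lesssim\mu N+UN^2$.

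The operator $M(\tau)=e^{r\tau X/\beta}e^{-\tau\mathcal K}$ solves

$$M'=-(\mathcal K_\tau-rX/\beta)M,\qquad\mathcal K_\tau=\sum_je^{jr\tau/\beta}\mathcal K^{(j)}.$$

The Hermitian part of $\mathcal K_\tau$ is $\sum_j\cosh(jr\tau/\beta)\mathcal K^{(j)}$. For $0\le\tau\le\beta$ it is at least $\mathcal K-\Delta$, where $\beta\Delta\lesssim\beta r^2UN^2\lesssim\mu/T$.

Apply Grönwall's inequality to the $k$th antisymmetric power of $M$. It shows that the product of the $k$ largest singular values of $M(\beta)$ is at most the corresponding product for $e^{-\beta(\mathcal K-\Delta)+rX}$. By Weyl's majorization theorem, their sums obey the same inequality. Hence

$$\operatorname{Tr}M(\beta)\le e^{\beta\Delta}\operatorname{Tr}e^{-\beta\mathcal K+rX},$$

and (S9) follows from (S11). ∎

## 3. Fluctuations at Fixed Atom Number

### 3.1 Conditioning on the total number

**Lemma 4.** $\mathbb P(S=N)\ge e^{-L^8}$.

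*Proof. A nearby atom number.* Equation (S10) with $v=1$ gives

$$\mathbb P\big(|N_f-\|\Phi_f\|^2|>\lambda b\big)\le e^{-\lambda},\qquad b=CL^{3/2}\mu\sqrt{T/U},\quad\lambda\ge1.\tag{S12}$$

By (S3), $S_{\rm th}-\bar S$ obeys the same bound. So $S-N$ is a sum of $O(\mu)$ independent centered variables $Y_j$, with $\mathbb E|Y_j|^3\le L^2b\,\mathbb EY_j^2$ up to negligible terms.

Let $\sigma^2$ be the variance of $S$, and take $C$ large. If $\sigma\le CL^2b/2$, use Chebyshev's inequality. Otherwise use the Berry-Esseen theorem, whose error is $O(L^2b/\sigma)$. In either case, $|S-N|\le CL^2b$ has probability at least an inverse power of $N$. Hence some $N'$ satisfies

$$|N'-N|\lesssim L^2b,\qquad\mathbb P(S=N')\ge N^{-C}.$$

*Typical worldlines.* Expand $\Xi$ in occupation-number paths $n_s(\tau)$, $0\le\tau\le\beta$. A path has positive weight $\Omega$. This weight is the exponential of minus the integrated diagonal energy, times a factor $J\sqrt{n_s(n_{s'}+1)}$ for each jump from $s$ to $s'$.

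Call $s$ a *bulk mode* if $e_s\le\mu/2$. There are $\asymp\mu^2$ bulk modes, and each has $U\Phi_s^2\ge\mu/3$. By (S2) and the single-site case of (S10), the time average of $n_s$ exceeds $\mu/(4U)$ on all of them, except with negligible probability.

Let $\mathcal J$ be the total number of jumps. Doubling the off-diagonal hopping gives $\mathbb E[2^{\mathcal J}\,|\,S=N']\le e^{6\beta JN'}$. Thus $\mathcal J\le20\beta JN$ except with negligible probability, and $\beta N\ll\mu/U$ by (S2).

Let $\mathcal G$ be the set of paths with $S=N'$, with $\mathcal J\le20\beta JN$, and with $n_s(\tau)\ge\mu/(5U)$ on all bulk modes at all times. We have shown that $\mathbb P(\mathcal G)\ge N^{-C}$.

*Shifting the worldlines.* Choose integers $k_s$ on the bulk modes with $\sum_sk_s=N-N'$ and $|k_s|\le k$, where $k=1+CL^2b/\mu^2\ll\mu/U$. The two maps $n_s(\tau)\mapsto n_s(\tau)\pm k_s$ are injective on $\mathcal G$ and preserve the jump times. In the product of the shifted weights, the terms linear in $k_s$ cancel:

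$$\Omega_+\Omega_-\ge\Omega^2\exp\Big(-\beta U\sum_sk_s^2-C\mathcal Jk^2U^2/\mu^2\Big)\ge\Omega^2e^{-C\beta U\mu^2k^2}\ge\Omega^2e^{-CL^7}.$$

The paths shifted by $+k_s$ have $S=N$, and those shifted by $-k_s$ have total probability at most one. Cauchy-Schwarz therefore gives $\mathbb P(\mathcal G)^2\le e^{CL^7}\,\mathbb P(S=N)$. ∎

The observables $N_f$ and $X_f$ all commute. By Lemma 4, the canonical probability of any event involving them is at most $e^{L^8}$ times its grand-canonical probability.

### 3.2 Upper bound and condensate fraction

At fixed $N$,

$$N_{\rm BEC}=N-S_{\rm th}-\sum_{f\le\mu/\omega}X_f1_{N_f\le N}.$$

In the grand-canonical state the terms of the sum are independent. By (S9), each exceeds $C\lambda L\Lambda$ with probability at most $e^{-\lambda}$. By Bernstein's inequality, their sum deviates from its mean by more than $C\lambda\sqrt\mu\,L\Lambda$ with probability at most $2e^{-\lambda}$.

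Combine this with (S3) and Lemma 4, and integrate the tail. The result is

$$\delta N_{\rm BEC}^2\lesssim L^{16}(\mu L^2\Lambda^2+T^2L^2)\le L^CT^2\mu^3 .$$

By (S2), this is the upper bound in Eq. (4).

The same estimates show that, canonically, all $X_f\le\Lambda':=L^{10}\Lambda$ except with negligible probability. Since $\mu\Lambda'=o(N)$ and $\bar S=(\tilde T^2+o(1))N$, the condensate fraction tends to $1-\tilde T^2$.

### 3.3 Lower bound

Given all the $N_f$, the layers are independent and in their own canonical states. Hence

$$\delta N_{\rm BEC}^2\ge\sum_{f\le\mu/\omega}\mathbb E\operatorname{Var}(X_f\,|\,N_f),\tag{S13}$$

where $\mathbb E$ is now the canonical average.

Fix a layer with $m\ge\mu/2$. By (S12), Lemma 4 and Sec. 3.2, with probability at least $1/2$ its atom number $n$ satisfies

$$n\asymp\mu^2/U,\qquad\mathbb P(X>\Lambda'\,|\,n)\le N^{-4}.$$

We work in such a sector. Put $\tilde X=X-\langle X\rangle$ and $\sigma^2=\langle\tilde X^2\rangle$. Note that $\langle X\rangle\lesssim\Lambda'\ll n$.

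For real $g$, put $G=d\Gamma(g)$. For Hermitian $O$, Bogoliubov's inequality [16] reads

$$\langle i[G,O]\rangle^2\le\mathcal I\,\langle O^2\rangle,\qquad\mathcal I=\beta J\sum_{\langle xy\rangle}(g_x-g_y)^2\langle a_x^\dagger a_y+{\rm h.c.}\rangle.\tag{S14}$$

Choose $g_x=\sin(x_1/R)$, where $x_1$ is a Cartesian coordinate. Then $\mathcal I\le6\beta Jn/R^2\lesssim n/(T\mu)$. The vector $\chi=g\varphi$ is orthogonal to $\varphi$ by parity, and $c\le\|\chi\|\le1$ by (S6). With $D=a^\dagger(\varphi)a(\chi)$, define

$$Y=i[G,X]=i(D-D^\dagger),\qquad Y'=i[G,Y]=d\Gamma\big([g,[g,\Pi]]\big).$$

*First application.* The operator $[g,[g,\Pi]]$ has norm at most $4$, and its expectation in $\varphi$ is $2\|\chi\|^2$. It is therefore bounded below by $c\Pi-CQ$. It follows that $\langle Y'\rangle\gtrsim n$ and $\|Y'\|\le4n$. Equation (S14) with $O=Y$ gives

$$\langle Y^2\rangle\gtrsim nT\mu.\tag{S15}$$

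*Second application.* Take $O=\frac12(\tilde XY+Y\tilde X)=Y\tilde X+\frac12[X,Y]$. Its commutator is $i[G,O]=Y^2+\frac12(\tilde XY'+Y'\tilde X)$. Thus

$$\langle Y^2\rangle\le4n\sigma+\sqrt{\mathcal I\langle O^2\rangle}.$$

We have $[X,Y]=-i(D+D^\dagger)$. Both $Y^2$ and $(D+D^\dagger)^2$ are at most $2(D^\dagger D+DD^\dagger)\le8n(X+1)$. Therefore

$$\langle O^2\rangle\lesssim n\big\langle(\tilde X^2+1)(X+1)\big\rangle\lesssim n\Lambda'(\sigma^2+1).$$

Since $\Lambda'=L^{12}T\mu$, we obtain $\langle Y^2\rangle\lesssim nL^6(\sigma+1)$. Comparison with (S15) gives $\sigma\gtrsim T\mu/L^6$.

There are $\asymp\mu$ such layers. Equation (S13) then yields $\delta N_{\rm BEC}^2\gtrsim T^2\mu^3/L^{12}$, which completes the proof of (ii).

### 3.4 Loss of the condensate

Let $0\le\alpha<1/4$. We first show that, in the canonical state,

$$\sum_s\langle n_s^2\rangle\lesssim\mu N/U.\tag{S16}$$

Let $\mu_0\asymp\mu$ be the chemical potential at which the decoupled model of Sec. 1.2 has mean atom number $N$. In that model $S$ is a sum of independent log-concave variables, so its law is log-concave. By Jensen's inequality, $\ln\mathbb P(S=N)$ is at least minus the entropy of $S$, hence at least $-CL$.

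Let $Z_N(U)$ be the canonical partition function. The Peierls-Bogoliubov inequality and $0\le h-V\le12J$ give

$$\frac{\beta U}4\sum_s\langle n_s(n_s-1)\rangle\le\ln\frac{Z_N(U/2)}{Z_N(U)}\le\ln\frac{\Xi_0(\mu_0;U/2)}{\Xi_0(\mu_0;U)}+12\beta JN+CL .$$

By convexity in $U$ and the single-site bounds of Sec. 1.2, the last logarithm is $\lesssim\beta U(\mu^4/U^2+T^2L)\lesssim\beta\mu N$. This proves (S16).

Now fix a layer, a sector $N_f=n$, and any normalized orbital $\varphi$. Call a site *heavy* if $\langle n_x\rangle>n_*$, where $n_*\ge1$ is chosen below. Let $\varphi'$ be $\varphi$ with the heavy sites removed. Then

$$\langle n(\varphi)\rangle\le2\langle n(\varphi')\rangle+\frac2{n_*}\sum_x\langle n_x^2\rangle .$$

For independent random signs $g_x$, the average of $\langle n(g\varphi')\rangle$ is $\sum_x|\varphi'_x|^2\langle n_x\rangle\le n_*$. Fix signs for which $\langle n(g\varphi')\rangle\le n_*$.

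Use (S14) with $O=i(D^\dagger-D)$ and $D=a^\dagger(\varphi')a(g\varphi')$. Because $g^2=1$,

$$i[G,O]=2n(g\varphi')-2n(\varphi').$$

We also have $\mathcal I\le24\beta Jn$. From $D^\dagger D\le n\cdot n(g\varphi')$ and $[D,D^\dagger]\le n$ we get $\langle O^2\rangle\le4n(n_*+1)$. Hence $\langle n(\varphi')\rangle\lesssim n_*+n\sqrt{\beta n_*}$.

Sum over the $O(\mu)$ layers in Eq. (2), average over the sectors, and use (S16):

$$\langle N_{\rm BEC}\rangle\lesssim\mu n_*+N\sqrt{\beta n_*}+\frac{\mu N}{Un_*}.$$

Choose $n_*=N^q\mu/U$ with $q=(1-4\alpha)/18$. By (S1), each of the three terms is $O(N^{1-q})$. This proves (iii).
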